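\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scaling relation of eccentric higher-order modes at fourth post-Newtonian order and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An eccentric compact binary traces several tracks in the time-frequency plane. Hegde, Bose and Pai found that the scale factor $k_n$, the frequency ratio of the $n$th track to the fundamental one, differs from $n/2$. Current models identify $k_n$ with a ratio of conservative orbital frequencies, now known to fourth post-Newtonian (4PN) order, and predict equally spaced tracks. In this work, we show that this identification fails at 4PN order because gravitational-wave tails delay each track by a different amount. We obtain the complete 4PN scale factor of the $(2,2)$ mode for any eccentricity, mass ratio and aligned spins. We then derive the departure from equal spacing through 5PN order, and through 5.5PN order for nonspinning binaries, with no expansion in eccentricity. At low eccentricity we evaluate it in closed form for every $n$. Further, we show that at leading order the drift of $k_3$ along the inspiral fixes the eccentricity without any knowledge of the masses or amplitudes.
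\end{abstract}

\maketitle

\section{Introduction}

Mergers of compact binaries have become routine observations since the first gravitational wave (GW) detection \cite{GW150914}, but the origin of these systems is still debated. Orbital eccentricity is one of the clearest clues. GW emission circularizes an isolated binary long before it reaches the band of ground-based detectors \cite{Peters}, whereas a binary assembled in a dense stellar environment can enter the band with a measurable eccentricity \cite{Rodriguez,Zevin}.

Eccentricity splits the quadrupolar signal into harmonics, which appear as separate tracks in a time-frequency (TF) representation. In \cite{Bose}, the fundamental track was described by an effective chirp mass. In \cite{Hegde}, the next two tracks were modeled as constant multiples $k_3$ and $k_4$ of the fundamental one. The scale factors were measured from simulated equal-mass, nonspinning signals with eccentricity up to $0.4$. They were found to lie below $3/2$ and $2$, which was attributed to periastron advance.

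The analytical description of this effect uses two frequencies, radial and azimuthal \cite{Moreno,Seto,Tiwari}. In \cite{Patterson}, the tracks were identified with integer combinations of the two and used for a rapid estimate of the eccentricity. In \cite{Islam1,Islam2}, harmonics extracted from full waveforms were modeled with phases linear in the harmonic index. In \cite{Fernandes}, the scale factors of \cite{Hegde} were compared with the two-frequency prediction at first post-Newtonian (1PN) order. The two conservative frequencies are now known to 4PN order, for nonspinning binaries \cite{Trestini} and with aligned spins \cite{TS}. Inserting them in the two-frequency model gives the most accurate scale factor available so far.

A track frequency, however, is a property of the radiation and not of the orbit. For circular binaries, tails are known to shift the wave frequency from twice the orbital one at 4PN order \cite{BS,BFHLT}. For eccentric binaries, the oscillatory effect of radiation reaction on the orbit was obtained in \cite{DGI}. The complete waveform modes were computed to 3PN order through $e^6$ in \cite{Boetzel,Ebersold}, and to 2.5PN order through $e^{12}$ in \cite{Henry}. These amplitudes implicitly contain the phases of the lowest harmonics as truncated series in $e$. To our knowledge, their consequence for the scaling relation has not been worked out.

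In this work, we derive the phase of every track of the $(2,2)$ mode without expanding in eccentricity. This gives two results. The first is the complete 4PN scale factor, Eq.~\eqref{k4PN}, which contains a term absent from the two-frequency model. No choice of the two frequencies can absorb this term, because it makes the spacing of the tracks unequal. The second is the spacing itself, Eqs.~\eqref{spacing} and \eqref{closure}, which determines every $k_n$ from $k_3$ through 5.5PN order. The work is entirely analytical, and all results are asymptotic expansions in the usual PN sense.

The paper is arranged as follows. In Sec.~\ref{sec:model}, we review the two-frequency model and identify the effects that can violate it. In Secs.~\ref{sec:quad}--\ref{sec:rr}, we compute the phases of the tracks. In Sec.~\ref{sec:scaling}, we obtain the scaling relation, and in Sec.~\ref{sec:low} we evaluate and check it at low eccentricity. In Sec.~\ref{sec:impl}, we discuss eccentricity constraints, higher multipoles and spins. We conclude in Sec.~\ref{sec:concl}.

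\section{Two-frequency model}
\label{sec:model}

In this section, we define the tracks and summarize the existing model. We set $G=c=1$, denote the redshifted total mass by $M$ and the symmetric mass ratio by $\nu$, and use units $M=1$ unless $M$ is shown. Spins are taken to vanish until Sec.~\ref{sec:spin}.

\subsection{Main features of the model}

A radiating planar binary is described by averaged variables $(x,e,l,\lambda)$ whose rates of change depend only on $x$ and $e$ \cite{DGI,Lynch}. The mean anomaly $l$ and the mean orbital phase $\lambda$ advance at the rates $\dot l=\Omega_r$ and $\dot\lambda=\Omega_\phi$, and $x=(M\Omega_\phi)^{2/3}$. The eccentricity $e$ may be any parameter that reduces to the Keplerian one as $x\to0$.

By rotational symmetry, the complex conjugate of the $(2,2)$ mode is $e^{2i\lambda}$ times a periodic function of $l$. Its Fourier series is
\begin{equation}
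h_{22}^*=\sum_n H_n(x,e)\,e^{i\psi_n},\qquad
\psi_n=2\lambda+(n-2)\,l+\vartheta_n(x,e),
\label{tracks}
\end{equation}
where $H_n$ is real and $\vartheta_n\to0$ as $x\to0$. The $n$th term is the $n$th track. It is the part of the signal that varies as $e^{i(n-2)l_0}$ with the initial mean anomaly $l_0$, which is how harmonics are extracted in \cite{Patterson}. The track frequencies and scale factors are
\begin{equation}
2\pi f_n=\dot\psi_n=\omega_n+\dot\vartheta_n,\qquad
\omega_n=2\Omega_\phi+(n-2)\Omega_r,\qquad k_n=\frac{f_n}{f_2}.
\label{fn}
\end{equation}
The averaged angles can be shifted by functions of $x$ and $e$. Such a shift changes $\vartheta_n$ by a linear function of $n$ and leaves $\psi_n$ and $k_n$ unchanged.

The two-frequency model drops $\vartheta_n$ and takes $\Omega_\phi/\Omega_r$ to be the conservative periastron advance $K$:
\begin{equation}
k_n\simeq1+\frac{n-2}{2K},\qquad K=1+\frac{3x}{1-e^2}+O(x^2).
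\label{old}
\end{equation}
The function $K$ is given through 4PN order in \cite{Trestini,TS}. Whatever its value, Eq.~\eqref{old} implies $\Delta^2k_n=0$, where $\Delta^2X_n\equiv X_{n+1}-2X_n+X_{n-1}$.

\subsection{Validity region of the model}
\label{sec:valid}

Consider time reversal combined with a reflection about an axis in the orbital plane. This operation preserves the angular momentum and maps $(l,\lambda)$ to $(-l,-\lambda)$. It has two consequences.

First, it maps any time-even contribution to $h_{22}$ into its complex conjugate. Such a contribution has real Fourier coefficients and generates no $\vartheta_n$. All conservative corrections to the motion and to the source moments are of this kind.

Second, the dissipative force is time-odd, including the dissipative part of the 4PN tail force \cite{Trestini}. Its contributions to the rates of the two angles are therefore odd in $l$ and average to zero. Dissipation first changes these rates at second order in the 2.5PN force, so that
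\begin{equation}
\Omega_\phi/\Omega_r=K+O(x^5\ln x).
\label{ratio}
\end{equation}

Below 5PN order, the model can thus fail only through $\vartheta_n$, and only time-odd effects generate $\vartheta_n$. The elements $x$ and $e$ change by a fraction $O(x^{5/2})$ per orbit. A term of order $x^p$ in $\vartheta_n$ therefore enters $k_n$ at order $x^{p+5/2}$.

In what follows we fix $n\ge1$ and $0<e<1$ and expand in $x$. We exclude the isolated values of $e$ at which the Newtonian amplitude of a track under consideration vanishes, since its phase is then not defined.

\section{Eccentric higher modes beyond the two-frequency model}

In this section, we compute $\vartheta_n$ through order $x^3$ and derive the scaling relation from it.

\subsection{Radiative quadrupole of a noncircular binary}
\label{sec:quad}

For a symmetric trace-free tensor, define $T_+=T_{11}-T_{22}+2iT_{12}$ and $T_0=T_{11}+T_{22}$, with the orbit in the $1$--$2$ plane. Then $h_{22}^*$ is a real constant times $U_+$, where $U_{ij}$ is the radiative quadrupole. Through 3PN order \cite{LRR},
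\begin{align}
U_{ij}={}&Q^{(2)}_{ij}
+2M_{\rm A}\int_0^\infty dt'\,Q^{(4)}_{ij}(t-t')\Big[\ln\frac{t'}{2r_0}+\frac{11}{12}\Big]\nonumber\\
&+2M_{\rm A}^2\int_0^\infty dt'\,Q^{(5)}_{ij}(t-t')\Big[\ln^2\frac{t'}{2r_0}+\frac{57}{70}\ln\frac{t'}{2r_0}+\frac{124627}{44100}\Big]+N_{ij},
\label{U}\\
N_{ij}={}&-\frac27\int_{-\infty}^t dt'\,Q^{(3)}_{k\langle i}Q^{(3)}_{j\rangle k}
+\frac17Q^{(5)}_{k\langle i}Q_{j\rangle k}
-\frac57Q^{(4)}_{k\langle i}Q^{(1)}_{j\rangle k}
-\frac27Q^{(3)}_{k\langle i}Q^{(2)}_{j\rangle k}
+\frac13\varepsilon_{km\langle i}Q^{(4)}_{j\rangle k}L_m .
\label{N}
\end{align}
Here $Q_{ij}$ is the canonical quadrupole, superscripts count time derivatives, $L_m$ is the angular momentum and $r_0$ is an arbitrary length. The total mass-energy is $M_{\rm A}=1-\nu x/2+O(x^2)$.

Let $\mathbf r$ be the separation and $\mathbf v=\dot{\mathbf r}$. In harmonic coordinates, the only time-odd terms in $Q_{ij}$ and in the relative acceleration below 3.5PN order are the 2.5PN terms \cite{LRR,Arun08}
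\begin{align}
\delta Q_{ij}&=\nu^2\Big[-\frac{24}{7}\frac{\dot r}{r^2}\,r^{\langle i}r^{j\rangle}+\frac{48}{7r}\,r^{\langle i}v^{j\rangle}\Big]
+4\big(\ddot W I_{ij}-\dot W\dot I_{ij}\big),
\label{dQ}\\
\delta\mathbf a&=\frac{8\nu}{5r^3}\Big[\Big(3v^2+\frac{17}{3r}\Big)\frac{\dot r}{r}\,\mathbf r-\Big(v^2+\frac3r\Big)\mathbf v\Big],
\label{da}
\end{align}
where $I_{ij}=\nu r^{\langle i}r^{j\rangle}$ is the Newtonian quadrupole and $W=\nu r\dot r/3$.

The phase $\vartheta_n$ therefore has two parts. One comes from the tail integrals in Eq.~\eqref{U}. The other comes from Eqs.~\eqref{N}--\eqref{da}, which can be treated as perturbations of a Keplerian orbit. The two parts add, since their cross terms are of 4PN order in the phase.

\subsection{Tail phase}

The drift of a track during the tail integration affects the phase only at 4PN order \cite{BS,Boetzel}. We may thus take $Q_+\propto e^{i\omega t}$ with $\omega=\omega_n>0$. With $\mathcal L=\ln(2\omega r_0)+\gamma_{\rm E}+i\pi/2$, the required integrals are
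\begin{equation}
i\omega\int_0^\infty dt'\,e^{-i\omega t'}\Big\{1,\ \ln\frac{t'}{2r_0},\ \ln^2\frac{t'}{2r_0}\Big\}
=\Big\{1,\ -\mathcal L,\ \mathcal L^2+\frac{\pi^2}{6}\Big\}.
\end{equation}
The tails multiply $Q_+^{(2)}$ by
\begin{equation}
T=1-2iM_{\rm A}\omega\Big(\mathcal L-\frac{11}{12}\Big)
-2M_{\rm A}^2\omega^2\Big(\mathcal L^2-\frac{57}{70}\mathcal L+\text{real constant}\Big).
\end{equation}
In $\ln T$ the $\mathcal L^2$ terms cancel, and the coefficient of $2M_{\rm A}^2\omega^2\mathcal L$ is $57/70-11/6=-107/105$. Hence
\begin{equation}
\arg T=-2M_{\rm A}\,\omega\ln\frac{\omega}{\omega_0}-\frac{107\pi}{105}(M_{\rm A}\omega)^2,\qquad
\omega_0=\frac{e^{11/12-\gamma_{\rm E}}}{2r_0}.
\label{tail}
\end{equation}
This is the familiar tail phase \cite{BS,DIN}, evaluated at the frequency of each track.

\subsection{Radiation reaction phase}
\label{sec:rr}

We first need the orbit perturbed by Eq.~\eqref{da}. This problem was solved in terms of osculating elements in \cite{DGI}. We solve it directly for the position, which gives a short expression that is regular at $e=0$.

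Set $a=1/x$, $\Omega=x^{3/2}$, $\epsilon=\nu x^{5/2}$, $b=\sqrt{1-e^2}$ and $B=1/b^2$. The Keplerian orbit is $r=a\,s(l,e)$, $\phi=\lambda+\Lambda(l,e)$, where $\Lambda$ is the true anomaly minus the mean anomaly. With $y=1/s$ and a prime for $\partial/\partial l$,
\begin{equation}
\begin{gathered}
s'^2=2y-1-b^2y^2,\qquad s''=b^2y^3-y^2,\qquad \Lambda'=by^2-1,\\
e\,\partial_es=1-b^2y,\qquad e\,\partial_e\Lambda=s'(1+b^2y)/b .
\end{gathered}
\label{kepler}
\end{equation}
The averaged elements obey $\dot a=-\epsilon\Omega\alpha a$ and $\dot e=-\epsilon\Omega\beta e$, with \cite{Peters}
\begin{equation}
\alpha=\frac{64}{5}F(e)=\frac{2(425-366b^2+37b^4)}{15b^7},\qquad
\beta=\frac{425-121b^2}{15b^5},
\label{peters}
\end{equation}
where $F(e)=(1+\frac{73}{24}e^2+\frac{37}{96}e^4)/b^7$. The corresponding decay rate of $\sqrt a\,b$ is $\epsilon\Omega\varpi$, with $\varpi=\alpha/2-\beta e^2B=4(15-7b^2)/(5b^5)$.

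We write the perturbed motion in terms of periodic functions $\rho,\tau,\eta,\kappa$ of $l$:
\begin{equation}
r=a(s+\epsilon\rho),\quad \phi=\lambda+\Lambda+\epsilon\tau,\quad
r^2\dot\phi=\sqrt a\,b\,(1+\epsilon\eta),\quad
\frac{v^2}{2}-\frac1r=-\frac{1-2\epsilon\kappa}{2a}.
\label{ansatz}
\end{equation}
The torque and the power of Eq.~\eqref{da}, with $v^2=(2y-1)/a$, give
\begin{equation}
\eta'=\varpi-\frac85(5y^4-y^3),\qquad
\kappa'=\frac\alpha2+\frac{8}{15}\big[-35b^2y^6+(40+9b^2)y^5-32y^4+6y^3\big].
\end{equation}
From Eq.~\eqref{kepler} we have $(s'y^k)'=(k+1)b^2y^{k+3}-(2k+1)y^{k+2}+ky^{k+1}$. This identity reduces all powers of $y$ to $y^2=(1+\Lambda')/b$, and we obtain
\begin{align}
\eta&=-\varpi\Lambda+s'\hat\eta,& \hat\eta&=-4By-12B^2+\tfrac85B,\\
\kappa&=-\tfrac12\alpha\Lambda+s'\hat\kappa,&
\hat\kappa&=-\tfrac{14}{3}y^3+\big(\tfrac85-\tfrac{34}{9}B\big)y^2+\big(\tfrac{37}{15}B-\tfrac{85}{9}B^2\big)y+\tfrac{673}{45}B^2-\tfrac{85}{3}B^3 .
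\end{align}

The drift of $a$ and $e$ adds $\epsilon\Omega a\rho_0$ to $\dot r$ and $\epsilon\Omega\tau_0$ to $\dot\phi$, where
\begin{equation}
\rho_0=-\alpha s-\beta(1-b^2y),\qquad \tau_0=-\beta s'(1+b^2y)/b .
\end{equation}
The last two relations in Eq.~\eqref{ansatz} then become, at first order in $\epsilon$,
\begin{equation}
s'\rho'-s''\rho=\kappa-b^2y^2\eta-s'\rho_0,\qquad
\tau'=by^2(\eta-2y\rho)-\tau_0 .
\label{lin}
\end{equation}
We look for a solution of the form
\begin{equation}
\rho=\Lambda\rho_0+s'\Theta,\qquad \tau=\Lambda\tau_0+by^2\Theta+\gamma .
\label{sol}
\end{equation}
Equation~\eqref{kepler} implies the two identities
\begin{equation}
s'\rho_0'-s''\rho_0+\tfrac32\alpha s'^2=\varpi b^2y^2-\tfrac12\alpha,\qquad
\tau_0'+\tfrac32\alpha by^2=-by^2(\varpi+2y\rho_0).
\end{equation}
With the first identity, the radial equation in Eq.~\eqref{lin} reduces to
\begin{equation}
s'\big(\Theta'-\tfrac32\alpha\Lambda\big)=\hat\kappa-b^2y^2\hat\eta-by^2\rho_0
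=(2y-1-b^2y^2)(g_1y+g_2),
\label{factor}
\end{equation}
where $g_1=(425B^2-111B)/15$ and $g_2=(1275B^3-673B^2)/45$. The cubic in Eq.~\eqref{factor} is divisible by $s'^2$, so $\Theta$ is regular at the turning points. With the second identity, the angular equation reduces to
\begin{equation}
\gamma'=by^2\big[s'(\hat\eta-g_1y-g_2)-\tau_0\big]
=-by^2s'\big(\tfrac{14}{3}By+\tfrac{46}{9}B^2-\tfrac85B\big).
\end{equation}
Let $\Xi$ be the primitive of $\Lambda$ with zero mean over $l$. Using $y'=-y^2s'$, we find
\begin{equation}
\Theta=\tfrac32\alpha\,\Xi+g_1\ln s+g_2(s-1),\qquad
\gamma=\frac{7}{3b}(y^2-1)+\Big(\frac{46}{9b^3}-\frac{8}{5b}\Big)(y-1).
\label{Theta}
\end{equation}
Other constants of integration in $\Theta$ and $\gamma$ would only shift $l$ and $\lambda$.

We now turn to the quadrupole. With $z=re^{i\phi}$ we have $I_+=\nu z^2$ and $I_0=\nu r^2/3$. On the Keplerian orbit, $\dot z/z=\Omega(ys'+iby^2)$ and $\dot W=\nu(y-1)/(3a)$. Adding Eq.~\eqref{dQ} to the perturbed $I_+$ gives
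\begin{equation}
\begin{gathered}
Q_+=\nu a^2s^2e^{2i(\lambda+\Lambda)}(1+\epsilon\Gamma),\\
\Gamma=2(y\rho+i\tau)+s'\big(\tfrac83y-\tfrac47y^2\big)+ib\big(\tfrac{88}{21}y^3+\tfrac83y^2\big).
\end{gathered}
\label{Gamma}
\end{equation}
We define the Fourier coefficients
\begin{equation}
\{Z_n,\ i\Gamma_n\}=\frac1{2\pi}\int_0^{2\pi}dl\,\{1,\ \Gamma\}\,s^2e^{2i\Lambda-i(n-2)l},\qquad
R_q=\frac1{2\pi}\int_0^{2\pi}dl\,s^2e^{-iql}.
\label{fourier}
\end{equation}
All three are real, because ${\rm Re}\,\Gamma$ is odd in $l$ and ${\rm Im}\,\Gamma$ is even. Two of them are standard. With $b_\pm=(1\pm b)/2$, we have $Z_0=5e^2/2$, $R_0=1+3e^2/2$, and otherwise
\begin{equation}
Z_p=\frac2p\big[b_+^2J_{p-2}(pe)-eb_+J_{p-1}(pe)+eb_-J_{p+1}(pe)-b_-^2J_{p+2}(pe)\big],\qquad
R_q=-\frac{2J_q(qe)}{q^2}.
\end{equation}

Three effects contribute to the phase at order $\epsilon$. The first is Eq.~\eqref{Gamma}, which gives $\epsilon\Gamma_n/Z_n$.

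The second is the drift of the amplitude $a^2Z_n$ and of the frequency $n\Omega$. The two time derivatives in Eq.~\eqref{U} turn it into the phase
\begin{equation}
-\frac{2}{n\Omega}\frac{d\ln|a^2Z_n|}{dt}-\frac{\dot\Omega}{n\Omega^2}
=\frac{\epsilon}{n}\Big(\frac52\alpha+2\beta\,\frac{e\,\partial_eZ_n}{Z_n}\Big).
\end{equation}

The third is Eq.~\eqref{N}. For planar motion, $(X_{k\langle i}Y_{j\rangle k})_+=(X_+Y_0+X_0Y_+)/2$, and the last term of $N_+$ equals $-\frac i3\nu\sqrt a\,b\,Q_+^{(4)}$. The $n$th harmonic of $N_+$ is therefore
\begin{equation}
i\nu^2a^4\Omega^5\Big[\frac1{42}\sum_{p+q=n}P(p,q)Z_pR_q-\frac{b}{3}n^4Z_n\Big],
\end{equation}
where
\begin{equation}
P(p,q)=p^5+q^5-5pq(p^3+q^3)-2p^2q^2(p+q)-\frac{4p^3q^3}{p+q}.
\end{equation}
The last term of $P$ is the oscillatory memory. The sum converges exponentially for $e<1$. Dividing by the leading term $-\nu a^2\Omega^2n^2Z_n$ gives the corresponding phase.

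The total of the three effects is $\epsilon d_n(e)$, with
\begin{equation}
d_n(e)=\frac{5\alpha}{2n}+\frac{2\beta}{n}\frac{e\,\partial_eZ_n}{Z_n}+\frac{\Gamma_n}{Z_n}+\frac{bn^2}{3}
-\frac{1}{42n^2Z_n}\sum_{p+q=n}P(p,q)Z_pR_q .
\label{dn}
\end{equation}
This expression is exact in $e$ and involves only quadratures over one Keplerian orbit. Together with Eq.~\eqref{tail}, it gives
\begin{equation}
\vartheta_n=-2M_{\rm A}\,\omega_n\ln\frac{\omega_n}{\omega_0}+\nu x^{5/2}d_n(e)-\frac{107\pi}{105}n^2x^3+O(x^{7/2}).
\label{theta}
\end{equation}

\subsection{Scaling relation}
\label{sec:scaling}

We now differentiate Eq.~\eqref{theta}. At leading order $\omega_n=n\Omega$, and Eq.~\eqref{peters} gives $\dot\omega_n/\omega_n=\frac{96}{5}\nu x^4F(e)$. Equation~\eqref{fn} becomes
\begin{equation}
2\pi f_n=\omega_n\Big[1-\frac{192}{5}\nu x^4F(e)\Big(\ln\frac{n\Omega}{\omega_0}+1\Big)+O(x^5\ln x)\Big].
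\label{fn4}
\end{equation}
The arbitrary constant $\omega_0$ cancels in the ratio $f_n/f_2$. Using Eq.~\eqref{ratio}, we obtain the complete 4PN scale factor,
\begin{equation}
\boxed{\,k_n=1+\frac{n-2}{2K}-\frac{96}{5}\,\nu x^4F(e)\,n\ln\frac n2+O(x^5\ln x)\,}
\label{k4PN}
\end{equation}
where $K$ is the conservative periastron advance of \cite{Trestini,TS}. By Eq.~\eqref{fn4}, $x$ may be replaced here by the observable $(\pi Mf_2)^{2/3}$.

The new term has a simple meaning. The tail phase corresponds to a frequency-dependent group delay, so the $n$th track arrives later than the fundamental one by $2M\ln(n/2)$. Since the signal chirps, a delayed track has a lower frequency at a given time.

For $e\to0$, the new term contributes $-23.4\,\nu x^4$ to $k_3$ and $-53.2\,\nu x^4$ to $k_4$. In comparison, the 4PN logarithm in $K$ contributes $\frac{628}{15}\nu x^4\ln x$ to $k_3$, which is $-96\,\nu x^4$ at $x=0.1$. The two are of similar size, so a 4PN model of the tracks needs both.

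To go further, we use the combination $\Phi_n=\Delta^2\psi_n$ for $n\ge2$, which we call the closure phase by analogy with interferometry. Both $l$ and $\lambda$ cancel in it, so $\Phi_n=\Delta^2\vartheta_n$. It does not depend on the initial phases or on the definition of the averaged angles. Equation~\eqref{fn} gives the exact relation
\begin{equation}
k_{n+1}-2k_n+k_{n-1}=\frac{\dot\Phi_n}{2\pi f_2}.
\label{spacing}
\end{equation}
We insert $M_{\rm A}=1-\nu x/2$ and $\omega_n=\Omega\,[n-3(n-2)x/(1-e^2)]$ in Eq.~\eqref{theta}. Terms linear in $n$ drop out, including those with $\omega_0$, and we find
\begin{equation}
\boxed{\,\Phi_n=-2A_nx^{3/2}+\Big[\frac{6C_n}{1-e^2}+\nu\big(A_n+\Delta^2d_n(e)\big)\Big]x^{5/2}-\frac{214\pi}{105}x^3+O(x^{7/2})\,}
\label{closure}
\end{equation}
with $A_n=\Delta^2(n\ln n)$ and $C_n=\Delta^2[(n-2)\ln n]$.

To evaluate Eq.~\eqref{spacing}, one needs $\dot x$ through relative 1.5PN order and $\dot e$ at leading order. Both are known for arbitrary eccentricity \cite{Arun09}. Starting from $k_2=1$ and $k_3$, Eqs.~\eqref{spacing} and \eqref{closure} then fix every other scale factor with an error $O(x^6)$, that is, through 5.5PN order. The conservative dynamics is needed only at 1PN order for this.

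At leading order,
\begin{equation}
\Delta^2k_n=-\frac{96}{5}\,\nu x^4F(e)\,A_n<0,
\end{equation}
because $n\ln n$ is strictly convex. The spacing of the tracks thus decreases with $n$ for every mass ratio and eccentricity. In particular, no two-frequency model reproduces three consecutive tracks at 4PN order, however its frequencies are chosen.

\subsection{Low-eccentricity limit}
\label{sec:low}

In this section, we evaluate $d_n(0)$ for all $n$. The Keplerian functions are power series in $w=\frac e2e^{il}$ and $\bar w=\frac e2e^{-il}$. For $j=n-2\ge0$, the lowest power of $e$ in Eq.~\eqref{fourier} comes from the term $w^j$. We may therefore set $\bar w=0$ and $b=1$.

Let $\zeta=\frac e2e^{iu}$, where $u$ is the eccentric anomaly. Kepler's equation becomes $w=\zeta e^{-\zeta}$, and
\begin{equation}
\begin{gathered}
s=1-\zeta,\qquad s'=-i(y-1),\qquad i\Lambda=\zeta+\ln y,\\
s^2e^{2i\Lambda}=e^{2\zeta},\qquad \Xi=\tfrac12\zeta^2-{\rm Li}_2(\zeta)-s\ln y .
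\end{gathered}
\end{equation}
By Lagrange inversion, the coefficient of $w^j$ in a function $g(\zeta)$ equals the coefficient of $\zeta^j$ in $s\,e^{j\zeta}g$. Hence $Z_p\to\hat Z_p(e/2)^{p-2}$ for $p\ge2$ and $R_q\to\hat R_q(e/2)^q$ for $q\ge0$, with
\begin{equation}
\hat Z_p=\frac{2p^{\,p-3}}{(p-2)!},\qquad \hat R_0=1,\qquad \hat R_q=-\frac{2q^{\,q-2}}{q!}\quad(q\ge1).
\end{equation}
Equations~\eqref{sol}, \eqref{Theta} and \eqref{Gamma} reduce to
\begin{equation}
-is\Gamma=\tfrac{14}{3}(y-s)+\tfrac{104}{5}\zeta-\tfrac{224}{15}s(\zeta+\ln y)-\tfrac43\ln y+\tfrac{192}{5}\Xi+\tfrac{100}{21}y^2-\tfrac47y+\tfrac83
=\sum_{k\ge0}G_k\zeta^k ,
\end{equation}
with Taylor coefficients
\begin{equation}
G_0=\frac{48}{7},\qquad G_2=-G_1=\frac{2412}{35},\qquad
G_k=\frac{100k+186}{21}-\frac{4}{3k}+\frac{32(7k+18)}{15k^2(k-1)}\quad(k\ge3).
\end{equation}
Substituting in Eq.~\eqref{dn}, we obtain for every $n=j+2\ge2$
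\begin{equation}
d_n(0)=\frac{480+608j}{15n}+\frac{n^2}{3}
+\frac{1}{\hat Z_n}\sum_{k=0}^{j}\bigg[\frac{G_k\,n^{j-k}}{(j-k)!}-\frac{P(n-k,k)\,\hat Z_{n-k}\hat R_k}{42n^2}\bigg].
\label{dn0}
\end{equation}

The track $n=1$ needs the terms linear in $\bar w$. To first order in $e$, Eq.~\eqref{sol} gives $\rho=-\frac{128}{5}e\sin l$ and $\tau=\tau_1e\cos l$, with $\tau_1=-\frac{968}{15}$. Then $s^2e^{2i\Lambda}=1+2w-6\bar w$ and $-i\Gamma=\frac{48}{7}-\frac{2172}{35}w-\frac{2404}{15}\bar w$. With $P(2,-1)=125$, Eq.~\eqref{dn} yields
\begin{equation}
d_1(0)=\frac{1088}{15}+\Big(\frac{48}{7}+\frac{1202}{45}\Big)+\frac13-\frac{64}{63}=\frac{11069}{105}.
\end{equation}
Table~\ref{tab} lists the first few values.

\begin{table}[h]
\caption{Coefficients of the closure phase, Eq.~\eqref{closure}, for $e\to0$. The individual $d_n$ refer to the constants of integration in Eq.~\eqref{Theta}. Their second differences do not depend on this choice.}
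\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n$ & $d_n(0)$ & $\Delta^2d_n(0)$ & $A_n$ & $C_n$\\ \hline
1 & $11069/105$ & & & \\
2 & $24$ & $59.540$ & $0.5232$ & $1.0986$\\
3 & $859/405$ & $13.287$ & $0.3398$ & $0.5754$\\
4 & $-21743/3360$ & $8.646$ & $0.2527$ & $0.3817$\\
5 & $-84227/13125$ & & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

We can check these values against published amplitudes. For $n=2$, Eq.~\eqref{theta} reproduces the circular-orbit phase terms $-24\nu x^{5/2}$ and $\frac{428\pi}{105}x^3$ of $h_{22}$ \cite{LRR,DIN}.

At first order in $e$, Refs.~\cite{Boetzel,Ebersold} factor the full orbital phase out of $h_{22}$. The remaining rational terms proportional to $i\nu x^{5/2}$ are $-24+e(X_1e^{il}+X_3e^{-il})$, with $X_1=-14579/140$ and $X_3=-1291/180$ when memory is included. In our notation, $X_1=\frac34d_1-48+\tau_1$ and $X_3=48-\frac94d_3+\tau_1$. Each depends on the origin of $l$, but $X_1+5X_3$ does not. The published values and ours both give $X_1+5X_3=-44099/315$.

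For $e\to0$, the secular evolution is $\dot x=\frac{64}{5}\nu x^5[1-(\frac{743}{336}+\frac{11}{4}\nu)x+4\pi x^{3/2}]$ \cite{LRR}. The two scale factors studied in \cite{Hegde} then satisfy
\begin{equation}
k_4=2k_3-1-6.524\,\nu x^4\big[1-(10.68+36.17\,\nu)\,x+31.41\,x^{3/2}+O(x^2)\big].
\label{k4k3}
\end{equation}
For equal masses, the 5PN term in the bracket is as large as the leading one at $x\approx0.05$. It must therefore be kept for stellar mass binaries, and beyond this value of $x$ the series indicates only the order of magnitude.

\section{Implications of the scaling relation}
\label{sec:impl}

In this section, we discuss what Eq.~\eqref{k4PN} implies for the analysis of TF tracks.

\subsection{Constraining eccentricity with the scale factor}

Consider the example of \cite{Hegde}, an equal-mass binary with chirp mass $15\,{\rm M}_\odot$ and $e=0.2$ at $10$~Hz. The new term in $k_3$ is about $-7\times10^{-6}$ at $10$~Hz, where $x=0.031$, and about $-6\times10^{-4}$ at $x=0.1$. These shifts are far below the step of $0.01$ used there to scan the scale factor. At that resolution, $k_3$ measures the conservative periastron advance.

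The variation of $k_3$ along the track is a much larger effect, and it carries the eccentricity. Define
\begin{equation}
D=1-4(k_3-1)^2,\qquad \Sigma=\frac32\,\frac{d\ln D}{d\ln f_2}.
\end{equation}
Equation~\eqref{k4PN} gives $D=1-K^{-2}+O(x^4)=6/(ab^2)+O(x^2)$. Since $f_2\propto a^{-3/2}$ at leading order, the decay rates in Eq.~\eqref{peters} give
\begin{equation}
\Sigma=\frac{2\varpi}{\alpha}=\frac{12(1-e^2)(8+7e^2)}{96+292e^2+37e^4}
\label{Sigma}
\end{equation}
up to terms of order $x$. The masses have cancelled. The numerator decreases with $e$ and the denominator increases, so $\Sigma$ falls strictly from $1$ to $0$. Its unique inverse is
\begin{equation}
e^2=\frac{96(1-\Sigma)}{6+146\Sigma+\sqrt{(6+146\Sigma)^2+96(1-\Sigma)(84+37\Sigma)}} .
\label{einv}
\end{equation}
The masses then follow from
\begin{equation}
x=\frac{(1-e^2)D}{6},\qquad M=\frac{x^{3/2}}{\pi f_2},\qquad \nu=\frac{5M\dot f_2}{96\,f_2\,x^4F(e)} .
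\end{equation}

Two tracks and their slopes thus determine $e$, $M$ and $\nu$ at leading order. The use of periastron advance to find $M$ goes back to \cite{Seto}. There, as in \cite{Patterson}, the eccentricity comes from the relative strength of the harmonics, which Eq.~\eqref{einv} does not need.

The neglected terms matter at small $e$. For nearly circular orbits $D=6x-14\nu x^2+O(x^3)$ \cite{Trestini}, so $\Sigma=1-\frac73\nu x$. In Eq.~\eqref{einv} this mimics $e^2=\frac{14}{19}\nu x$, or $e\approx0.07$ for the system above.

\subsection{Separating eccentric modes from higher-order harmonics}

The main track of the $(3,3)$ mode is also shifted by tails. The tail integral of the mass octupole has the constant $97/60$ in place of $11/12$, and its other time-odd terms begin at relative 2.5PN order \cite{LRR}. The steps leading to Eq.~\eqref{k4PN} therefore apply, with $\omega_0$ multiplied by $e^{7/10}$ for this track:
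\begin{equation}
k_{(3,3)}=\frac32-\frac{288}{5}\nu x^4F(e)\Big(\ln\frac32-\frac{7}{10}\Big)+O(x^5\ln x).
\end{equation}
Its distance from the first eccentric higher-order track is
\begin{equation}
k_{(3,3)}-k_3=\frac12\Big(1-\frac1K\Big)+\frac{1008}{25}\nu x^4F(e)+O(x^5\ln x).
\end{equation}
The first term is the prediction of the two-frequency model, and it tends to $3x/2+O(x^2)$ as $e\to0$. The tail term has the same sign and widens the gap. The two tracks are thus distinct at every eccentricity, and not only in the range $e>0.1$ identified in \cite{Hegde}.

\subsection{Implication for spinning systems}
\label{sec:spin}

Spins aligned or antialigned with the orbital angular momentum keep the motion planar and respect the symmetry of Sec.~\ref{sec:valid}. Their conservative effects change $K$ and the real amplitudes $H_n$. The tail factor $T$ depends only on $M_{\rm A}\omega_n$ and on the constant $\omega_0$, so it keeps its form.

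The remaining time-odd terms carry a factor $c^{-5}$ or smaller. The spin of a compact body, $Gm^2\chi/c$, supplies one more power of $1/c$, so spin first enters these terms at order $x^3$ in $\vartheta_n$. The term with $L_m$ in Eq.~\eqref{N} is an example.

Equation~\eqref{k4PN} therefore holds for arbitrary aligned spins, with $K$ taken from \cite{TS}. Equation~\eqref{closure} holds through $x^{5/2}$, so the spacing of the tracks is independent of the spins through 5PN order. In contrast, Eq.~\eqref{Sigma} acquires a spin-orbit correction of order $\chi x^{1/2}$, and Eq.~\eqref{einv} is useful only for small spins.

\section{Conclusions and future work}
\label{sec:concl}

In \cite{Hegde}, the scale factors of the first two eccentric higher-order modes were obtained phenomenologically. Later work expressed them through the two conservative orbital frequencies.

In this work, we have shown that the two-frequency description is correct through 3.5PN order and fails at 4PN order. Equation~\eqref{k4PN} supplies the missing term for any harmonic, eccentricity, mass ratio and aligned spins. Equations~\eqref{spacing} and \eqref{closure} give the resulting unequal spacing through 5PN order with aligned spins and through 5.5PN order without spins. These are the main results of this work.

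The corrections are too small to be seen in present TF maps. Their immediate use is in waveform modeling. For equal masses and low eccentricity, the terms of Eq.~\eqref{closure} are a few times $10^{-3}$~rad at $x=0.03$ and a few times $10^{-2}$~rad at $x=0.1$. This sets an accuracy limit for harmonic models whose phases are linear in $n$, and Eq.~\eqref{closure} provides the correction. Since $\Phi_n$ is independent of the initial phases, it can also be compared directly with harmonics extracted from numerical relativity. We have not carried out such a comparison.

Our results concern individual multipoles. A detector also records the $(3,2)$ and $(4,2)$ modes at the frequencies of the $(2,2)$ tracks. These add orientation-dependent phases, which must be included before $\Phi_n$ is compared with data. This step and the extension to precessing spins remain open.

\end{document}
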